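\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{List-avoiding orientations and long runs of forbidden out-degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ assign a set of forbidden out-degrees to each vertex of a
multigraph $G$. Deng and Zhu proved by an algebraic argument that some
orientation avoids $F$ whenever $|F(v)|\le d_G(v)/2-1$ for all $v$.
We show that in a well-connected graph only long runs of consecutive
forbidden values have to be counted. There is an absolute constant $C$
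such that, if $G$ is $2Ck$-edge-connected and the runs of length at
least $k$ in $F(v)$ have total length at most $d_G(v)/2-Ck$, then some
orientation avoids $F$ at all vertices but one. This gives a weak
$3$-flow theorem for arbitrary lists with bounded gaps, under linear
instead of quadratic connectivity. We also give a deterministic
polynomial-time algorithm that finds an $F$-avoiding orientation of
any multigraph with $|F(v)|\le(1/2-\varepsilon)d_G(v)-K(\varepsilon)$.
Finally, in simple graphs of large minimum degree only the longest run
matters, outside a small set of vertices. The constant $1/2$ is best
possible in all three results.
\end{abstract}

\section{Introduction and notation}

Graphs are finite, have no loops, and may have parallel edges. In the
input of an algorithm, parallel edges are listed one by one. For
$S\subseteq V(G)$, let $d_G(S)$ be the number of edges with exactly
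one end in $S$. The graph is \emph{$\lambda$-edge-connected} if
$d_G(S)\ge\lambda$ for every nonempty proper subset $S$; this includes
the graph with one vertex. For $x\in\mathbb R^{V(G)}$, put
\[
 x(S)=\sum_{v\in S}x_v,\qquad
 \beta_G(x,S)=\sum_{v\in S}\Bigl(x_v-\frac{d_G(v)}2\Bigr).
\]
We write $\mathbf 1_v$ for the unit vector of a vertex $v$.

Let $F$ give each vertex $v$ a finite set $F(v)$ of integers. An
orientation $D$ \emph{avoids $F$ at $v$} if $d_D^+(v)\notin F(v)$, and
is \emph{$F$-avoiding} if it avoids $F$ at every vertex.

Akbari, Dalirrooyfard, Ehsani, Ozeki and Sherkati~\cite{ADEOS}
conjectured that an $F$-avoiding orientation exists when
$|F(v)|<d_G(v)/2$ for all $v$, and proved this for
$|F(v)|\le d_G(v)/4$. Bradshaw et al.~\cite{BCMMW} raised the fraction
to $1/3$. Deng and Zhu~\cite{DZ} reached $d_G(v)/2-1$, and more
generally $d_D^+(v)-1$ for any fixed orientation $D$. Wu and
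Yang~\cite{WY} extended this to general systems of linear forms.

These results leave two questions. First, they charge one edge for
each forbidden value, and so say nothing when most values are
forbidden. That is the situation in Tutte's $3$-flow conjecture and in
the theory of orientations modulo $k$. Second, the proofs beyond $1/4$
use the Combinatorial Nullstellensatz and give no efficient way to
find the orientation. We address both questions by looking at how the
forbidden values are arranged.

\begin{definition}
A \emph{run} of a finite set $X\subseteq\mathbb Z$ is a maximal set of
consecutive integers in $X$. Its \emph{length} is its number of
elements. For $k\ge1$, let $F_k(v)$ be the union of the runs of $F(v)$
of length at least $k$.
\end{definition}

Runs are called holes by Henderschedt and McDonald~\cite{HM}, who
studied runs of length at most two. Ma and Lu~\cite{ML} treated runs
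of length one. We prove three main results. The first says that short
runs cost nothing, however many there are.

\begin{theorem}\label{thm:runs}
There is a positive integer $C$ with the following property. Let
$k\ge1$ be an integer, let $D$ be an orientation of $G$, and let
$z\in V(G)$. Suppose that every vertex $v\ne z$ has $Ck$ arc-disjoint
directed paths to $z$ in $D$ and satisfies
\[
 |F_k(v)|\le d_D^+(v)-Ck.
\]
Then $G$ has an orientation that avoids $F$ at every vertex other
than $z$.
\end{theorem}

\begin{corollary}\label{cor:connected}
Let $G$ be $2Ck$-edge-connected and let $z\in V(G)$. If
$|F_k(v)|\le d_G(v)/2-Ck$ for all $v\ne z$, then some orientation
avoids $F$ at every vertex other than $z$. In particular, this holds
if no list contains $k$ consecutive integers.
\end{corollary}

In the last case, only one value in every $k$ has to be allowed. When
the allowed values form residue classes modulo $k$, this is the weak
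$3$-flow theorem of Thomassen~\cite{Thomassen}. For such lists, linear
connectivity was obtained by Lov\'asz, Thomassen, Wu and
Zhang~\cite{LTWZ}; see~\cite{Jafari,Naserasr} for recent sharp bounds.
For arbitrary lists, the closest earlier result is due to
Hasanvand~\cite{Hasanvand}, who required $(3k/2+1)(k-1)$ edge-disjoint
spanning trees.

Linear connectivity is necessary, as one run of length $k-1$ can
forbid all out-degrees at a vertex of degree $k-2$. The exceptional
vertex is necessary when $|E(G)|$ is odd and all odd values are
forbidden. The fraction $1/2$ cannot be raised: in a $2d$-regular
graph with more than $d+1$ vertices, every orientation has at least
two out-degrees in $\{d,\dots,2d\}$.

The second result needs no connectivity and has no exceptional vertex.

\begin{theorem}\label{thm:algorithm}
For every $\varepsilon\in(0,1/2)$ there is a constant
$K=K(\varepsilon)$ such that an $F$-avoiding orientation of $G$ can be
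found in deterministic polynomial time whenever
\[
 |F(v)|\le\max\Bigl\{0,\Bigl(\frac12-\varepsilon\Bigr)d_G(v)-K\Bigr\}
 \qquad(v\in V(G)).
\]
The degree of the polynomial does not depend on $\varepsilon$.
\end{theorem}

The best earlier algorithmic bound for arbitrary graphs and lists that
we know of is $d_G(v)/4$. It comes from applying the algorithm of
Frank, Lau and Szab\'o~\cite{FLS} to a large bipartite subgraph. Our
proof of Theorem~\ref{thm:algorithm} does not use the polynomial
method. It also shows that, when the other lists have only short runs,
the half-degree bound is needed at just two vertices.

\begin{corollary}\label{cor:two}
There is an absolute constant $C'$ with the following property. Let
$0<\varepsilon\le1$, let $G$ be $C'\varepsilon^{-3}k$-edge-connected,
and let $z,z'$ be distinct vertices with
\[
 \frac{|F(z)|}{d_G(z)}+\frac{|F(z')|}{d_G(z')}\le1-\varepsilon.
\]
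If no other list contains $k$ consecutive integers, then $G$ has an
$F$-avoiding orientation, which can be found in polynomial time.
\end{corollary}

The third result concerns simple graphs. Let $g(v)$ be one more than
the length of the longest run of $F(v)$, with $g(v)=1$ if $F(v)$ is
empty.

\begin{theorem}\label{thm:simple}
Every simple graph $G$ with $n$ vertices and minimum degree
$\delta\ge30$ has a set $Z$ of at most $(8\ln\delta+1)n/\delta$
vertices with the following property. For every $F$ satisfying
\[
 g(v)\le\Bigl(1-\frac1{4\ln\delta}\Bigr)\frac{d_G(v)}2
 \qquad(v\notin Z),
\]
some orientation avoids $F$ at every vertex outside $Z$.
\end{theorem}

Parity obstructions in disjoint cliques show that $n/(\delta+1)$
exceptional vertices can be necessary. Simple graphs with allowed
values of the form $\{p,p+1,q-1,q\}$ were studied
in~\cite{Hasanvand2}.

Theorem~\ref{thm:algorithm} is only asymptotically sharp. Our $K$ is
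$\varepsilon^{-O(1/\varepsilon)}$, and we do not obtain an algorithm
for the exact bound of Deng and Zhu. The constant $C$ is not explicit,
so Theorem~\ref{thm:runs} gives nothing new on Tutte's conjecture
itself.

We use three known results. The first is Hakimi's
theorem~\cite{Hakimi}, written in terms of $\beta_G$.

\begin{lemma}[Hakimi]\label{lem:hakimi}
An integer vector $t$ is the out-degree vector of an orientation of
$G$ if and only if $|\beta_G(t,S)|\le d_G(S)/2$ for every
$S\subseteq V(G)$. The orientation can be found by a maximum-flow
computation.
\end{lemma}

The second follows from~\cite[Corollary~13 and Proposition~14]{DZ}. We
need it only for Theorem~\ref{thm:runs}.

\begin{theorem}[Deng and Zhu]\label{thm:DZ}
If $G$ has an orientation $D$ with
$|F(v)|\le\max\{0,d_D^+(v)-1\}$ for all $v$, then $G$ has an
$F$-avoiding orientation.
\end{theorem}

The third is the strong thin tree theorem~\cite{Thin1,Thin2}.

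\begin{theorem}[Thin trees]\label{thm:thin}
There is a positive integer $c$ such that, for every integer
$\lambda\ge1$, every $\lambda$-edge-connected graph $H$ has a spanning
tree $T$ with $d_T(S)\le(c/\lambda)d_H(S)$ for all $S\subseteq V(H)$.
Such a tree can be found in deterministic polynomial time.
\end{theorem}

The letter $c$ denotes this constant throughout.

\section{Rounding along a thin tree}

Goddyn~\cite{Goddyn} proposed thin trees as a way to correct
out-degrees modulo $k$. We combine this idea with greedy balancing of
partial sums, which needs no periodicity.

\begin{lemma}[Rounding]\label{lem:round}
Let $H$ be $\lambda$-edge-connected, let $z\in V(H)$, and let $k>0$.
For each $v\ne z$, let $a_v\le x_v\le b_v$ be rational numbers with
$b_v-a_v\le k$. Then one can find in polynomial time a vector $r$ such
that $x_v+r_v\in\{a_v,b_v\}$ for $v\ne z$, $|r_z|\le k/2$, and
\[
 |r(S)|\le\frac{ck}{\lambda}\,d_H(S)\qquad(S\subseteq V(H)).
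\]
In particular, $r(V(H))=0$.
\end{lemma}

\begin{proof}
Take $T$ from Theorem~\ref{thm:thin} and root it at $z$. List the
other vertices in depth-first preorder. In this order, choose
$r_v\in\{a_v-x_v,b_v-x_v\}$ so that every partial sum lies in
$[-k/2,k/2]$. This is possible. Indeed, the two candidates for the
next partial sum lie on opposite sides of the current one, and they
differ by at most $k$, so they cannot both leave the interval. Let
$r_z$ be the negative of the final sum.

For $v\ne z$, let $\pi(v)$ be the parent of $v$, and let $U_v$ consist
of $v$ and its descendants. The vertices of $U_v$ are consecutive in
the order, so $|r(U_v)|\le k$. Comparing coordinates gives
\[
 r=\sum_{v\ne z}r(U_v)\bigl(\mathbf 1_v-\mathbf 1_{\pi(v)}\bigr).
\]
When we sum the coordinates in $S$, only the tree edges with exactly
one end in $S$ contribute. Hence
$|r(S)|\le k\,d_T(S)\le(ck/\lambda)d_H(S)$.
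\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:runs}]
Put $C=5c$ and $m=4ck$. Edmonds' branching theorem~\cite{Edmonds}
states that if every other vertex has $m$ arc-disjoint directed paths
to $z$, then there are $m$ arc-disjoint spanning trees directed
towards $z$. Let $H$ be the underlying graph of their union in $D$,
and put $G'=G-E(H)$. Then $H$ is $m$-edge-connected. In the
restriction of $D$ to $G'$, each $v\ne z$ has out-degree
$d_D^+(v)-m\ge|F_k(v)|+1$.

Use Lemma~\ref{lem:round} in $H$, with $1$ in place of $k$, to round
$d_H(v)/2$ to its floor or ceiling for each $v\ne z$. Put
$h_v=d_H(v)/2+r_v$ for all $v$. The sum of the $h_v$ is $|E(H)|$, so
$h_z$ is also an integer. Moreover,
\[
 |\beta_H(h,S)|\le\frac cm\,d_H(S)\qquad(S\subseteq V(G)).
\]

Apply Theorem~\ref{thm:DZ} to $G'$. Give $z$ the empty list, and give
each $v\ne z$ the list $\{t-h_v:t\in F_k(v),\ t\ge h_v\}$. We obtain
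an orientation $D'$ of $G'$ such that the integers
$y_v=d_{D'}^+(v)+h_v$ satisfy $y_v\notin F_k(v)$ for $v\ne z$.

Each such $y_v$ is either outside $F(v)$ or in a run of length at most
$k-1$. So there are integers $a_v\le y_v\le b_v$ outside $F(v)$ with
$b_v-a_v\le k$. A second use of Lemma~\ref{lem:round} in $H$ gives a
vector $r'$ such that $t=y+r'$ has $t_v\in\{a_v,b_v\}$ for $v\ne z$.
As $t(V(G))=|E(G)|$, the value $t_z$ is an integer too. For every $S$,
\[
 \begin{aligned}
 |\beta_G(t,S)|
 &\le|\beta_{G'}(d_{D'}^+,S)|+|\beta_H(h,S)|+|r'(S)|\\
 &\le\frac12d_{G'}(S)+\frac{c+ck}{m}\,d_H(S)\le\frac12d_G(S).
 \end{aligned}
\]
By Lemma~\ref{lem:hakimi}, $t$ is the out-degree vector of an
orientation of $G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:connected}]
By Nash-Williams' orientation theorem~\cite{NW}, a
$2Ck$-edge-connected graph has an orientation $D$ with $Ck$
arc-disjoint directed paths from any vertex to any other, in which the
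in-degree and out-degree of each vertex differ by at most one. For
$v\ne z$, integrality gives
$|F_k(v)|\le\lfloor d_G(v)/2\rfloor-Ck\le d_D^+(v)-Ck$, so
Theorem~\ref{thm:runs} applies. The last assertion follows from
$d_G(v)\ge2Ck$.
\end{proof}

\section{A potential for long runs}

For the algorithm we need a substitute for Theorem~\ref{thm:DZ}. The
next lemma finds fractional out-degrees by local search. Its proof
adapts the quadratic potential in Bang's solution of the plank
problem~\cite{Bang} to many forbidden intervals at each vertex.

\begin{lemma}[Fractional avoidance]\label{lem:potential}
Let $G$ have no isolated vertex. For each $v$, let $B(v)$ be a set of
integers in $[-d_G(v),2d_G(v)]$, and put $s_v=|B(v)|/d_G(v)$. Suppose
that $s_u+s_v\le\alpha\le1$ for every edge $uv$. Then one can find in
polynomial time a rational vector $x$ such that
\[
 |\beta_G(x,S)|\le\frac\alpha2\,d_G(S)\qquad(S\subseteq V(G)),
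\]
and $x_v\notin[\min R,\max R]$ for every $v$ and every run $R$ of
$B(v)$.
\end{lemma}

\begin{proof}
Write $d=d_G$. Let $R_{v,1},\dots,R_{v,n_v}$ be the runs of $B(v)$ in
increasing order, and let $m_{v,i}=(\min R_{v,i}+\max R_{v,i})/2$. A
\emph{state} is a choice of $j_v\in\{0,\dots,n_v\}$ for each $v$.
Given a state, define
\[
 \theta_v=\frac1{d(v)}\Bigl(\sum_{i\le j_v}|R_{v,i}|-\frac{|B(v)|}2\Bigr),
 \qquad
 x_v=\frac{d(v)}2+\sum_{uv\in E(G)}(\theta_v-\theta_u),
\]
where the last sum has one term for each edge at $v$. We have
$|\theta_v|\le s_v/2$, so $|\theta_u-\theta_v|\le\alpha/2$ on every
edge. In $\beta_G(x,S)$, the terms of the edges inside $S$ cancel.
Thus every state satisfies the required cut inequalities.

Define the potential
\[
 \Phi=\frac12\sum_{uv\in E(G)}(\theta_u-\theta_v)^2
 -\sum_v\sum_{i\le j_v}\frac{|R_{v,i}|}{d(v)}
      \Bigl(m_{v,i}-\frac{d(v)}2\Bigr).
\]
Adding $\eta$ to a single $\theta_v$ changes the first term by
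$\eta(x_v-d(v)/2)+d(v)\eta^2/2$.

Suppose that $j_v<n_v$ and $x_v\ge\min R$, where $R=R_{v,j_v+1}$.
Increasing $j_v$ by one changes $\Phi$ by
\[
 \frac{|R|}{d(v)}\Bigl(x_v+\frac{|R|}2-m_{v,j_v+1}\Bigr)
 =\frac{|R|}{d(v)}\Bigl(x_v-\min R+\frac12\Bigr)\ge\frac1{2d(v)}.
\]
Suppose instead that $j_v>0$ and $x_v\le\max R$, where $R=R_{v,j_v}$.
Decreasing $j_v$ by one changes $\Phi$ by
\[
 \frac{|R|}{d(v)}\Bigl(m_{v,j_v}+\frac{|R|}2-x_v\Bigr)
 =\frac{|R|}{d(v)}\Bigl(\max R-x_v+\frac12\Bigr)\ge\frac1{2d(v)}.
\]

Start from any state and make such moves as long as possible. Since
$s_v\le1$ and $|m_{v,i}-d(v)/2|\le3d(v)/2$, every state has
$|\Phi|\le4|E(G)|$. So there are at most $16|E(G)|^2$ moves. At the
end, each $x_v$ lies strictly above the runs with index at most $j_v$
and strictly below all the others.
\end{proof}

\section{List-avoiding orientations in polynomial time}

Rounding leaves one vertex uncontrolled. To repair this, we set aside
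two vertices and steer them to places where their lists are jointly
sparse. Once the other out-degrees are fixed, the sum of these two is
known, and a count shows that it splits into two allowed values.

In this section we may assume that $F(v)\subseteq\{0,\dots,d_G(v)\}$,
by discarding all other values. For a vertex of positive degree, put
\[
 \ell_j(v)=\frac{|F_j(v)|}{d_G(v)}.
\]
This is nonincreasing in $j$, and $\ell_1(v)=|F(v)|/d_G(v)$.

\begin{lemma}[Two closing vertices]\label{lem:pair}
Let $k\ge q\ge6$ be integers, let $G$ be $4cq^2k$-edge-connected, and
let $z,z'$ be distinct vertices. Suppose that
\begin{equation}\label{eq:pair}
 \ell_1(z)+\ell_1(z')\le1-\frac6q
\end{equation}
and that
\begin{equation}\label{eq:others}
 \ell_k(v)\le\min\{\ell_{q^2k}(z),\ell_{q^2k}(z')\}+\frac1q
 \qquad(v\ne z,z').
\end{equation}
Then an $F$-avoiding orientation of $G$ can be found in polynomial
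time.
\end{lemma}

\begin{proof}
Put $\lambda=4cq^2k$, $w=qk$ and $W=2w+1$. Call the vertices other
than $z,z'$ \emph{ordinary}. We first choose sets $B(v)$ for
Lemma~\ref{lem:potential}, and write $s_v=|B(v)|/d_G(v)$.

For $u\in\{z,z'\}$ and $1\le i\le W$, let
\[
 B_i(u)=\{t\in\mathbb Z:|F(u)\cap[t-w,t+w]|\ge i\}.
\]
Each forbidden value lies in exactly $W$ of these windows, so
$\sum_{i=1}^W|B_i(u)|=W|F(u)|$. There are $W-k$ pairs of positive
integers $(i,i')$ with $i+i'=W-k+1$. By averaging, we can fix one for
which the sets $B(z)=B_i(z)$ and $B(z')=B_{i'}(z')$ satisfy
\begin{equation}\label{eq:shares}
 s_z+s_{z'}\le\frac W{W-k}\Bigl(1-\frac6q\Bigr)
 \le\Bigl(1+\frac1q\Bigr)\Bigl(1-\frac6q\Bigr)\le1-\frac5q.
\end{equation}
A run of length $L\ge q^2k$ contains $L-2w\ge(1-2/q)L$ integers whose
whole window is forbidden. These belong to every $B_i(u)$. Hence
\begin{equation}\label{eq:lower}
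 s_u\ge\ell_{q^2k}(u)-\frac2q\qquad(u\in\{z,z'\}).
\end{equation}

For ordinary $v$, obtain $B(v)$ from $F_k(v)$ by adding the integer
just below and the integer just above each run. By~\eqref{eq:pair}
and~\eqref{eq:others}, $\ell_k(v)\le1/2$. Since $k\ge q$,
\begin{equation}\label{eq:ordinary}
 s_v\le\Bigl(1+\frac2k\Bigr)\ell_k(v)
 \le\min\{\ell_{q^2k}(z),\ell_{q^2k}(z')\}+\frac2q.
\end{equation}
For two ordinary vertices, \eqref{eq:pair} now gives
$s_u+s_v\le1-2/q$. For one ordinary vertex $v$,
\eqref{eq:shares}--\eqref{eq:ordinary} give
\[
 s_v+s_z\le s_{z'}+\frac4q+s_z\le1-\frac1q,
\]
and the same bound holds for $s_v+s_{z'}$. All degrees are at least
$\lambda\ge w$, so $B(v)\subseteq[-d_G(v),2d_G(v)]$ for every $v$. Let
$x$ be the vector given by Lemma~\ref{lem:potential} with
$\alpha=1-1/q$. Taking $S=V(G)$ there shows that $x(V(G))=|E(G)|$.

For ordinary $v$, let $a_v\le x_v\le b_v$ be the nearest integers
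outside $F(v)$ on the two sides. If $b_v-a_v>k$, then the integers
strictly between them form a run of length at least $k$. In that case
$\{a_v,\dots,b_v\}\subseteq B(v)$, contrary to the choice of $x$.
Thus $b_v-a_v\le k$. Put $a_{z'}=b_{z'}=x_{z'}$, and let $r$ be given
by Lemma~\ref{lem:round} in $G$. For ordinary $v$, the integer
$t_v=x_v+r_v$ is outside $F(v)$. The two remaining out-degrees must
add up to the integer
\[
 N=|E(G)|-\sum_{v\ne z,z'}t_v=x_z+r_z+x_{z'}.
\]

By the choice of $x$, at least one of $\lfloor x_z\rfloor$ and
$\lceil x_z\rceil$ is outside $B(z)$; call it $y$. Choose
$y'\notin B(z')$ from $x_{z'}$ in the same way. Then
$|N-y-y'|\le k/2+2\le k$. So at least $W-k$ integers $p$ satisfy
\[
 |p-y|\le w\quad\text{and}\quad|(N-p)-y'|\le w.
\]
At most $i-1$ of them have $p\in F(z)$, and at most $i'-1$ have
$N-p\in F(z')$. As $(i-1)+(i'-1)=W-k-1$, some $p$ has neither
property. Put $t_z=p$ and $t_{z'}=N-p$.

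It remains to check that $t$ is an out-degree vector. We have
\[
 t=x+r+\tau(\mathbf 1_{z'}-\mathbf 1_z),
 \qquad\tau=t_{z'}-x_{z'},\qquad|\tau|\le qk+1.
\]
In particular $\beta_G(t,V(G))=0$. If $S$ is a nonempty proper subset,
then $d_G(S)\ge\lambda$, and hence
\[
 |\beta_G(t,S)|
 \le\Bigl(\frac12-\frac1{2q}+\frac{ck+qk+1}{\lambda}\Bigr)d_G(S)
 \le\frac12d_G(S),
\]
because $ck+qk+1\le2cqk$. Lemma~\ref{lem:hakimi} supplies the
orientation. Since $W\le\lambda\le|E(G)|$, every step takes polynomial
time.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
Put $q=\lceil6/\varepsilon\rceil\le7/\varepsilon$ and
$C'=4\cdot7^3c$. Apply Lemma~\ref{lem:pair} with $qk$ in place of $k$.
The left side of~\eqref{eq:others} is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
Put
\[
 q=\lceil3/\varepsilon\rceil,\qquad\lambda=4cq^{2q+1},\qquad K=2\lambda.
\]

We first solve the problem for a $\lambda$-edge-connected graph with
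at least two vertices, assuming only that
\begin{equation}\label{eq:half}
 |F(v)|\le\Bigl(\frac12-\varepsilon\Bigr)d_G(v)\qquad(v\in V(G)).
\end{equation}
Every pair of vertices then satisfies~\eqref{eq:pair}. We look for a
scale at which some pair also satisfies~\eqref{eq:others}. For
$0\le j\le q$, put
\[
 k_j=q^{2j+1},\qquad
 M_j=\max_{u\ne v}\bigl(\ell_{k_j}(u)+\ell_{k_j}(v)\bigr).
\]
Since $1\ge M_0\ge\dots\ge M_q\ge0$, some $j<q$ has
$M_j\le M_{j+1}+1/q$. Let $k=k_j$, so that $k_{j+1}=q^2k$, and let
$z,z'$ attain $M_{j+1}$. For every other vertex $v$,
\[
 \ell_k(v)+\ell_{q^2k}(z)\le\ell_k(v)+\ell_k(z)\le M_j
 \le\ell_{q^2k}(z)+\ell_{q^2k}(z')+\frac1q.
\]
Thus $\ell_k(v)\le\ell_{q^2k}(z')+1/q$. Exchanging $z$ and $z'$
gives~\eqref{eq:others}. Also $k\ge q\ge6$ and $4cq^2k\le\lambda$, so
Lemma~\ref{lem:pair} finds the orientation.

Now let $G$ and $F$ be as in the theorem. Start with the single part
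$V(G)$. While some part induces a graph with an edge-cut of size less
than $\lambda$, split it along that cut. At the end, each part induces
a $\lambda$-edge-connected graph. Any $p$ of the final parts were
separated from one another by $p-1$ splits, so at most $\lambda(p-1)$
edges join different ones among them. One of these parts therefore
meets fewer than $2\lambda$ of those edges. By repeatedly placing such
a part last, we order the parts so that each has fewer than $2\lambda$
edges to earlier parts.

Process the parts in this order, each time orienting all remaining
edges that meet the current part $A$. The edges to earlier parts
already have directions. If fewer than $\lambda$ edges join $A$ to
later parts, orient them arbitrarily and put $G_A=G[A]$. Otherwise,
form $G_A$ by adding these edges to $G[A]$ and identifying their outer
ends to one new vertex, whose list is empty. In both cases $G_A$ is
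$\lambda$-edge-connected, and
\[
 d_{G_A}(v)\ge d_G(v)-3\lambda\qquad(v\in A).
\]
If $v\in A$ and $F(v)\ne\varnothing$, then
\[
 |F(v)|\le\Bigl(\frac12-\varepsilon\Bigr)d_G(v)-2\lambda
 \le\Bigl(\frac12-\varepsilon\Bigr)d_{G_A}(v).
\]
In particular, if $G_A$ has only one vertex, its list is empty and
there is nothing to do. Otherwise, shift each list down by the number
of edges already directed out of its vertex, and discard values
outside $\{0,\dots,d_{G_A}(v)\}$. The new lists satisfy~\eqref{eq:half}
in $G_A$. The first part of the proof orients $G_A$, and the resulting
out-degrees in $G$ avoid $F$ on $A$. Later steps do not affect them.
\end{proof}

\section{Simple graphs and the longest run}

In a simple graph, a random walk is unlikely to return quickly to its
starting point. This allows all out-degrees to be chosen at once, by
the standard argument for a closest lattice vector.

\begin{lemma}[Closest allowed vector]\label{lem:green}
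Let $G$ be simple with minimum degree $\delta\ge1$, let
$0<\gamma\le1$, and let $Z\subseteq V(G)$. Suppose that every
$v\notin Z$ has at least $\gamma d_G(v)$ neighbours in $Z$ and
satisfies
\[
 g(v)\le\frac{\gamma\delta}{\gamma\delta+1}\cdot\frac{d_G(v)}2.
\]
Then some orientation avoids $F$ at every vertex outside $Z$.
\end{lemma}

\begin{proof}
Put $U=V(G)\setminus Z$; we may assume it is nonempty. Let $A$ be the
adjacency matrix of $G[U]$, and let $Q$ be the diagonal matrix with
entries $d_G(v)$ for $v\in U$. The symmetric matrix $Q-A$ is strictly
diagonally dominant, so $M=(Q-A)^{-1}$ is positive definite. The
matrix $P=Q^{-1}A$ has entries in $[0,1/\delta]$ and row sums at most
$1-\gamma$. Hence $(P^j)_{vv}\le(1-\gamma)^{j-1}/\delta$ for $j\ge1$,
and
\begin{equation}\label{eq:green}
 M_{vv}=\frac1{d_G(v)}\sum_{j\ge0}(P^j)_{vv}
 \le\frac1{d_G(v)}\Bigl(1+\frac1{\gamma\delta}\Bigr)\le\frac1{2g(v)}.
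\end{equation}

Choose $t_v\in\mathbb Z\setminus F(v)$ for $v\in U$ so that the vector
$y$ with $y_v=t_v-d_G(v)/2$ minimizes $y^{\mathsf T}My$. The minimum
exists because $M$ is positive definite. Put $\theta=My$. In each of
the two directions, $t_v$ can be moved to another value outside $F(v)$
by a step $a$ with $1\le|a|\le g(v)$. Minimality gives
$2a\theta_v+a^2M_{vv}\ge0$. Using both directions
and~\eqref{eq:green}, we get $|\theta_v|\le g(v)M_{vv}/2\le1/4$.

Set $\theta_v=0$ on $Z$. For each edge $uv$, assign the amount
$1/2+\theta_v-\theta_u$ to $v$ and the amount $1/2+\theta_u-\theta_v$
to $u$. These amounts are nonnegative and add up to one. The total at
$v\in U$ is
\[
 \frac{d_G(v)}2+\bigl((Q-A)\theta\bigr)_v=t_v.
\]
Thus the polytope of fractional orientations with out-degree $t_v$ at
each $v\in U$ is nonempty. The incidence matrix of a digraph is
totally unimodular, so this polytope contains an orientation.
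\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Put $p=8\ln\delta/\delta$, which is at most $1$ for $\delta\ge30$.
Select each vertex independently with probability $p$. Let $Z$ consist
of the selected vertices and of all vertices $v$ with fewer than
$p\,d_G(v)/2$ selected neighbours. By Chernoff's bound, the latter
event has probability at most $e^{-p\delta/8}=1/\delta$. So some
outcome has $|Z|\le(8\ln\delta+1)n/\delta$. With $\gamma=p/2$, we have
\[
 \frac{\gamma\delta}{\gamma\delta+1}\ge1-\frac1{4\ln\delta},
\]
and Lemma~\ref{lem:green} applies to every $F$ in the statement.
\end{proof}

\end{document}
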